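\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\X{{\mathbb R^d}}
\renewcommand\L{{\mathcal L}}
\newcommand\K{{\mathcal K}}
\newcommand\Bbs{B_{\mathrm{bs}}}
\newcommand\aC{{\alpha C}}
\newcommand\KK{\overline{\K_\aC}}
\newcommand\la{\lambda}
\newcommand\Ga{\Gamma}
\newcommand\ga{\gamma}
\newcommand\eps{\varepsilon}
\newcommand\hL{{\hat L}}
\newcommand\hT{{\hat T}}
\newcommand\pair[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A short proof of the Vlasov limit\\ for the Glauber dynamics in continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Finkelshtein, Kondratiev and
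Kutoviy that the rescaled correlation functions of the continuum
Glauber dynamics follow the Vlasov hierarchy up to an error of order
$\eps t$. Both the existence of the evolutions and the error bound are
obtained from one dissipativity inequality in a weighted $L^1$ space.
The hypotheses are the original ones, and the constant is explicit.
\end{abstract}

\section{Introduction}

A dense system of weakly interacting particles is expected to obey a
closed kinetic equation. For deterministic motion this was proved by
W.~Braun and K.~Hepp \cite{BH} and by R.\,L.~Dobrushin \cite{Dob}. For
infinite birth-and-death systems, D.~Finkelshtein, Yu.~Kondratiev and
O.~Kutoviy \cite{FKK10} formulated the Vlasov limit in terms of the
hierarchy for correlation functions. In \cite{FKK} they justified it
for the Glauber dynamics with a non-negative, bounded, integrable
potential and small activity. Their main result
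\cite[Theorem~3.12]{FKK} is a norm estimate of order $\eps t$, valid
for all times. Its proof replaces each of the two evolutions by a
discrete-time scheme, shows that the schemes converge both for
quasi-observables and for correlation functions, and then compares them
step by step.

Several other approaches appeared later. In \cite{FKK12} the birth part
of the generator is treated as a relatively bounded perturbation of a
sectorial operator, under a stronger restriction on the activity.
D.~Finkelshtein, Yu.~Kondratiev and Yu.~Kozitsky \cite{FKKoz}, and
M.~Friesen and O.~Kutoviy \cite{FK}, construct the evolution from a
positive majorant by the perturbation theory of substochastic
semigroups. In \cite{FKKoz}, \cite{FKO} the Vlasov limit is obtained
for any activity, but on a bounded time interval, by Ovsyannikov's
method. Two of our ingredients come from these works: the relative
bound \eqref{rel}, and the idea of comparing two evolutions through the
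difference of their generators, with a loss of weight in a scale of
spaces.

Here we use the fact that the death part of the generator is a
multiplication operator in an $L^1$ space. Because of this, the
triangle inequality turns the relative bound into dissipativity
(Proposition~\ref{bounds}). Dissipativity for one weight gives the
semigroups (Proposition~\ref{gen}), and dissipativity for a smaller
weight gives the error bound (Proposition~\ref{comp}). The result of
\cite{FKK} is the adjoint of this bound (Theorem~\ref{main}). No
approximating or majorizing dynamics is needed, and the dual generators
never appear. Beyond the elementary properties of semigroups we use
only the Lumer--Phillips theorem. The last subsection settles a
borderline value of the activity, which the statement in \cite{FKK}
admits but the argument given there does not reach.

\section{The Glauber dynamics}

\subsection{Notation and standard facts}

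Let $\Ga$ and $\Ga_0$ be the spaces of locally finite and of finite
subsets of $\X$. We write $|\eta|$ for the number of points of
$\eta\in\Ga_0$, and $x$ for $\{x\}$. The Lebesgue--Poisson measure
$\la$ is given by
\[
\int_{\Ga_0}G\,d\la=G(\emptyset)+\sum_{n\ge1}\frac1{n!}
\int_{(\X)^n}G(\{x_1,\dots,x_n\})\,dx_1\cdots dx_n .
\]
Put $e_\la(f,\eta):=\prod_{x\in\eta}f(x)$. Fubini's theorem and a count
of subsets give
\begin{align}
\int_{\Ga_0}e_\la(f,\eta)\,d\la(\eta)&=\exp\int_\X f(x)\,dx,
\qquad f\in L^1(\X),\label{exp}\\
\int_{\Ga_0}\sum_{\xi\subset\eta}H(\xi,\eta\setminus\xi)\,d\la(\eta)
&=\int_{\Ga_0}\int_{\Ga_0}H(\xi,\zeta)\,d\la(\xi)\,d\la(\zeta)
\label{split}
\end{align}
for non-negative or integrable $H$.

For $c>0$ let $\L_c$ and $\K_c$ be the Banach spaces of real functions
on $\Ga_0$ with the norms
\[
\|G\|_c:=\int_{\Ga_0}|G(\eta)|\,c^{|\eta|}\,d\la(\eta),\qquad
\|k\|_{\K_c}:=\operatorname*{ess\,sup}_{\eta\in\Ga_0}
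c^{-|\eta|}|k(\eta)| .
\]
The pairing $\pair Gk:=\int Gk\,d\la$ identifies $\K_c$ with the dual
of $\L_c$. Let $\Bbs$ consist of the bounded measurable functions
supported by configurations with a bounded number of points in a
bounded region. This set is dense in every $\L_c$, and for any $k$
from one of the spaces $\K_{c'}$,
\begin{equation}\label{dual}
\|k\|_{\K_c}=\sup\bigl\{|\pair Gk| : G\in\Bbs,\ \|G\|_c\le1\bigr\}
\in[0;\infty].
\end{equation}
The operator $(NG)(\eta):=|\eta|\,G(\eta)$ is bounded from $\L_{c'}$ to
$\L_c$ whenever $c<c'$.

An operator $Z$ in a normed space is \emph{dissipative} if
$\|f-hZf\|\ge\|f\|$ for all $h>0$ and all $f$ in its domain. We need
two classical facts related to this notion.

\begin{lemma}[Lumer--Phillips, see {\cite[Theorem~II.3.15]{EN}}]\label{LP}
If $Z$ is a densely defined dissipative operator in a Banach space and
$1-Z$ has dense range, then $Z$ is closable and its closure generates a
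strongly continuous semigroup of contractions.
\end{lemma}

\begin{lemma}\label{diff}
Let $w_t$, $t\ge0$, be a $C^1$ curve in a normed space, and let $g$ be
a continuous real function with
$\|w_t-hw_t'\|\ge\|w_t\|-hg(t)$ for all $t,h>0$. Then
$\|w_t\|\le\|w_0\|+\int_0^tg(s)\,ds$.
\end{lemma}

\begin{proof}
The function $t\mapsto\|w_t\|$ is locally Lipschitz. Since
$w_{t-h}=w_t-hw'_t+o(h)$, its derivative is at most $g(t)$ wherever it
exists.
\end{proof}

\subsection{The generator}

Fix an activity $z>0$ and an even measurable potential $\phi\ge0$ with
\[
\bar\phi:=\sup_{\X}\phi<\infty,\qquad
\beta:=\int_\X\phi(x)\,dx<\infty .
\]
We assume $\beta>0$, since otherwise the evolutions to be compared
coincide. With $E^\phi(x,\ga):=\sum_{y\in\ga}\phi(x-y)$, the Glauber
dynamics on $\Ga$ has the generator
\[
(LF)(\ga)=\sum_{x\in\ga}\bigl[F(\ga\setminus x)-F(\ga)\bigr]
+z\int_\X e^{-E^\phi(x,\ga)}\bigl[F(\ga\cup x)-F(\ga)\bigr]dx .
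\]
For $G\in\Bbs$ let $(KG)(\ga)$ be the sum of $G(\eta)$ over all finite
$\eta\subset\ga$. The operator $\hL=K^{-1}LK$, whose adjoint governs
the correlation functions, is \cite[Proposition~3.1]{FKKZ}
\begin{multline}\label{Lhat}
(\hL G)(\eta)=-|\eta|\,G(\eta)\\
+z\sum_{\xi\subset\eta}\int_\X e^{-E^\phi(x,\xi)}
e_\la\bigl(e^{-\phi(x-\cdot)}-1,\eta\setminus\xi\bigr)G(\xi\cup x)\,dx .
\end{multline}
As in \cite{FKK}, we fix $C>1$ and suppose throughout that
\begin{equation}\label{small}
z\le\min\bigl\{Ce^{-C\beta},\,2Ce^{-2C\beta}\bigr\}.
\end{equation}

\section{The Vlasov limit}

\subsection{The rescaled operators}

The Vlasov scaling replaces $(z,\phi)$ in \eqref{Lhat} by
$(\eps^{-1}z,\eps\phi)$, applies the resulting operator to
$\eps^{|\cdot|}G$, and multiplies the outcome by $\eps^{-|\cdot|}$. To
write down the result, we associate with a kernel $b\ge0$ the operator
\[
(B[b]G)(\eta):=\sum_{\xi\subset\eta}(-1)^{|\eta\setminus\xi|}
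\int_\X b(x,\xi,\eta\setminus\xi)\,G(\xi\cup x)\,dx .
\]
Put $\phi_\eps:=\eps^{-1}(1-e^{-\eps\phi})$ for $\eps>0$, and
$\phi_0:=\phi$. For $\eps\ge0$ define
\begin{equation}\label{Leps}
\begin{gathered}
\hL_\eps:=-N+B_\eps,\qquad B_\eps:=B[b_\eps],\\
b_\eps(x,\xi,\zeta):=z\,e^{-\eps E^\phi(x,\xi)}\,
e_\la\bigl(\phi_\eps(x-\cdot),\zeta\bigr).
\end{gathered}
\end{equation}
For $\eps>0$ this is the rescaled operator, called
$\hL_{\eps,\mathrm{ren}}$ in \cite{FKK}, while $\hL_0$ is the Vlasov
operator $\hL_V$. We also set
\[
\beta_\eps:=\int_\X\phi_\eps(x)\,dx,\qquad
q_\eps(c):=\frac{ze^{c\beta_\eps}}{c}.
\]
Since $0<s-(1-e^{-s})\le s^2$ for $s>0$, we have
\begin{equation}\label{mono}
0\le b_\eps\le b_0,\qquad
0<\beta-\beta_\eps\le\eps\bar\phi\beta\qquad(\eps>0).
\end{equation}
In particular, $q_\eps\le q_0$. Condition \eqref{small} says that
$q_0(C)\le1$ and $q_0(2C)\le1$.

\subsection{Construction and comparison of the evolutions in $\L_C$}

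\begin{proposition}\label{bounds}
Let $\eps\ge0$ and $c,h>0$. If $NG\in\L_c$, then
\begin{align}
\|B_\eps G\|_c&\le q_\eps(c)\|NG\|_c,\label{rel}\\
\|G-h\hL_\eps G\|_c&\ge\|G\|_c+h\bigl(1-q_\eps(c)\bigr)\|NG\|_c .
\label{diss}
\end{align}
If $\theta\in(0;1)$ and $G\in\L_C$, then
\begin{equation}\label{err}
\|(B_\eps-B_0)G\|_{\theta C}
\le\eps\bar\phi\,\theta^{-1}\|N^2G\|_{\theta C}
\le\eps A(\theta)\|G\|_C,
\end{equation}
where $A(\theta):=\bar\phi\,\max_{n\ge1}n^2\theta^{n-1}$.
\end{proposition}

\begin{proof}
For a kernel $b\ge0$ put
$m(x,\xi):=\int b(x,\xi,\zeta)\,c^{|\zeta|}d\la(\zeta)$. Two
applications of \eqref{split} give
\begin{align}
\|B[b]G\|_c&\le\int_{\Ga_0}\int_\X m(x,\xi)\,|G(\xi\cup x)|\,
c^{|\xi|}\,dx\,d\la(\xi)\nonumber\\
&=\int_{\Ga_0}|G(\eta)|\,c^{|\eta|-1}\sum_{x\in\eta}
m(x,\eta\setminus x)\,d\la(\eta).\label{kernel}
\end{align}
For $b=b_\eps$, \eqref{exp} yields
$m(x,\xi)=ze^{c\beta_\eps-\eps E^\phi(x,\xi)}\le c\,q_\eps(c)$, and
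\eqref{rel} follows. Then \eqref{diss} is the triangle inequality,
because
\[
\|(1+hN)G\|_c=\|G\|_c+h\|NG\|_c .
\]

Now take $c=\theta C$ and $b=b_0-b_\eps\ge0$. By \eqref{exp} and
\eqref{mono},
\begin{align*}
m(x,\xi)&=ze^{c\beta}
\bigl(1-e^{-c(\beta-\beta_\eps)-\eps E^\phi(x,\xi)}\bigr)\\
&\le\eps\bar\phi\,ze^{c\beta}\bigl(c\beta+|\xi|\bigr)
\le\eps\bar\phi\,C\bigl(1+|\xi|\bigr).
\end{align*}
The last step uses $ze^{c\beta}\le C$ and
$z\beta e^{c\beta}\le2C\beta e^{-C\beta}<1$, both of which follow from
\eqref{small}. Substitution into \eqref{kernel} gives \eqref{err}.
\end{proof}

By \eqref{rel}, formula \eqref{Leps} defines a bounded operator
$\hL_\eps:\L_{c'}\to\L_c$ for any $c<c'$.

\begin{proposition}\label{gen}
For every $\eps\ge0$ the closure of $(\hL_\eps,\L_{2C})$ in $\L_C$
generates a strongly continuous contraction semigroup $\hT_\eps(t)$.
\end{proposition}

\begin{proof}
The operator is dissipative by \eqref{diss}, since $q_\eps(C)\le1$. For
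$c=\frac32C$,
\[
q_\eps(c)\le c^{-1}\sqrt{ze^{C\beta}\cdot ze^{2C\beta}}
\le\tfrac23\sqrt2<1 .
\]
By \eqref{rel}, the operator $B_\eps(1+N)^{-1}$ then has norm less than
$1$ in $\L_c$. Hence, for any $F\in\L_c$, the function
\[
G:=(1+N)^{-1}\bigl(1-B_\eps(1+N)^{-1}\bigr)^{-1}F\in\L_c
\]
solves $(1-\hL_\eps)G=F$. If $G_n\in\L_{2C}$ tend to $G$ in $\L_c$,
then $(1-\hL_\eps)G_n\to F$ in $\L_C$. So $(1-\hL_\eps)\L_{2C}$ is
dense in $\L_C$, and Lemma~\ref{LP} applies.
\end{proof}

The semigroups $\hT_{\eps,\mathrm{ren}}(t)$ and $\hT_V(t)$ of
\cite{FKK} are defined by the same closures, so they are our
$\hT_\eps(t)$ and $\hT_0(t)$. Each closure still acts by \eqref{Leps},
because $\hL_\eps:\L_C\to\L_{C/2}$ is continuous. Thus, for
$G\in\L_{2C}$, the curve $u_t=\hT_\eps(t)G$ is $C^1$ in $\L_C$ and
satisfies $u_t'=\hL_\eps u_t$.

In the next statement the main case is
$\tn\cdot=\|\cdot\|_{\theta C}$. A different norm is used only in
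Subsection~\ref{border}.

\begin{proposition}\label{comp}
Let $\theta\in(0;1)$, and let $\tn\cdot\le\|\cdot\|_{\theta C}$ be a
norm on $\L_{\theta C}$ in which $(\hL_0,\L_C)$ is dissipative. Then
\[
\tn{\hT_\eps(t)G-\hT_0(t)G}\le\eps tA(\theta)\|G\|_C,
\qquad G\in\L_{2C},\quad \eps,t\ge0 .
\]
\end{proposition}

\begin{proof}
Let $u_t=\hT_\eps(t)G$ and $w_t=u_t-\hT_0(t)G$. Then $w_0=0$ and, in
$\L_{\theta C}$,
\[
w_t'=\hL_0w_t+(B_\eps-B_0)u_t .
\]
Dissipativity gives
$\tn{w_t-hw'_t}\ge\tn{w_t}-h\|(B_\eps-B_0)u_t\|_{\theta C}$. By
Lemma~\ref{diff},
\begin{equation}\label{duh}
\tn{w_t}\le\int_0^t\|(B_\eps-B_0)u_s\|_{\theta C}\,ds .
\end{equation}
It remains to use \eqref{err} and $\|u_s\|_C\le\|G\|_C$.
\end{proof}

\subsection{Convergence of the dual evolutions in $\K_C$}

Correlation functions evolve by the adjoint contractions
$\hT_\eps^*(t)$ on $\K_C$. In \cite{FKK} the result is stated for their
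restrictions $\hT^{\odot\alpha}_{\eps,\mathrm{ren}}(t)$ and
$\hT^{\odot\alpha}_V(t)$ to the closure $\KK$ of $\K_\aC$ in $\K_C$.
The next proposition recovers these restrictions. It is not needed for
the estimate itself.

\begin{proposition}\label{inv}
Let $\alpha\in(0;1)$ and $q_\eps(C)<1$. Then $\hT^*_\eps(t)$ leaves
$\KK$ invariant and is strongly continuous on it.
\end{proposition}

\begin{proof}
The truncations $k\mathbf 1_{\{|\eta|\le n\}}$ of any $k\in\K_\aC$
belong to all $\K_c$ and tend to $k$ in $\K_C$. So $\KK$ does not
depend on $\alpha\in(0;1)$, and we may assume $q_\eps(\aC)\le1$. For
$G\in\L_{2C}$ we then have
\[
\|\hT_\eps(t)G\|_\aC\le\|G\|_\aC,\qquad
\|\hT_\eps(t)G-G\|_\aC\le tM\|G\|_C,
\]
where $M$ is the norm of $\hL_\eps:\L_C\to\L_\aC$. The first bound
follows from \eqref{diss} and Lemma~\ref{diff}, and the second from
integrating $u_t'=\hL_\eps u_t$. By \eqref{dual}, $\hT_\eps^*(t)$
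preserves $\K_\aC$ and
$\|\hT^*_\eps(t)k-k\|_{\K_C}\le tM\|k\|_{\K_\aC}$. Invariance and
strong continuity extend to $\KK$, since $\hT_\eps^*(t)$ are
contractions on $\K_C$.
\end{proof}

By \eqref{small} and \eqref{mono}, the condition $q_\eps(C)<1$ fails
only if $\eps=0$ and $z=Ce^{-C\beta}$. We shall see in
Subsection~\ref{border} that the conclusion holds in that case too.

\begin{theorem}\label{main}
Let \eqref{small} hold. There is
$\alpha_1=\alpha_1(z,\beta,C)\in(0;1)$ such that, for all
$\alpha\in(\alpha_1;1)$, $k\in\K_\aC$, $\eps>0$ and $t\ge0$,
\begin{equation}\label{result}
\bigl\|\hT^*_\eps(t)k-\hT^*_0(t)k\bigr\|_{\K_C}
\le\eps tA\|k\|_{\K_\aC},
\end{equation}
where $A$ depends only on $\alpha$ and $\bar\phi$. If
$z<Ce^{-C\beta}$, one may take for $\alpha_1$ the least positive root
of $ze^{\aC\beta}=\aC$, and
$A=\bar\phi\max_{n\ge1}n^2\alpha^{n-1}$.
\end{theorem}

\begin{proof}
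Let $z<Ce^{-C\beta}$; the case of equality is proved in
Subsection~\ref{border}. The convex function
$\alpha\mapsto ze^{\aC\beta}-\aC$ is positive at $0$ and negative at
$1$. Hence $\alpha_1\in(0;1)$, and $q_0(\aC)\le1$ for
$\alpha\in(\alpha_1;1)$. By \eqref{diss}, Proposition~\ref{comp}
applies with $\theta=\alpha$ and the norm $\|\cdot\|_\aC$. For
$G\in\Bbs$ it gives
\begin{equation}\label{last}
\begin{split}
\bigl|\pair G{\hT^*_\eps(t)k-\hT^*_0(t)k}\bigr|
&\le\|\hT_\eps(t)G-\hT_0(t)G\|_\aC\,\|k\|_{\K_\aC}\\
&\le\eps tA\,\|G\|_C\,\|k\|_{\K_\aC},
\end{split}
\end{equation}
and \eqref{result} follows from \eqref{dual}.
\end{proof}

\begin{remark}\label{range}
For $z<Ce^{-C\beta}$ our $\alpha_1$ equals $x_1/(C\beta)$, where
$x_1<1$ is the smaller root of $xe^{-x}=z\beta$. The threshold
constructed in \cite[Proposition~3.11]{FKK} is at least this large, so
every $\alpha$ admitted there is covered. That construction relies on
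$x_1<C\beta$, whereas $x_1=C\beta$ when $z=Ce^{-C\beta}$.
\end{remark}

\begin{remark}
For $z<Ce^{-C\beta}$ the convergence is in fact uniform in time. Put
$c=\frac{1+\alpha}2C$. Then
$q_\eps(c)\le c^{-1}\sqrt{\aC\cdot C}=\frac{2\sqrt\alpha}{1+\alpha}=:q<1$.
By \eqref{diss} and Lemma~\ref{diff}, the curve $u_s=\hT_\eps(s)G$
satisfies $(1-q)\int_0^\infty\|Nu_s\|_c\,ds\le\|G\|_C$. Also,
$\|N^2u_s\|_\aC\le\max_nn\bigl(\frac{2\alpha}{1+\alpha}\bigr)^n\|Nu_s\|_c$.
So \eqref{duh} and \eqref{err} give \eqref{result} with $tA$ replaced
by a constant depending only on $\alpha$ and $\bar\phi$.
\end{remark}

\subsection{The borderline activity}\label{border}

Let $z=Ce^{-C\beta}$. Then \eqref{small} forces $e^{C\beta}\le2$, and
$q_0(c)>1$ for all $c<C$, so Proposition~\ref{comp} needs another norm.
We obtain one by expanding the functional
$\rho\mapsto\pair G{e_\la(\rho)}$ about a small positive density $p$
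instead of about $0$.

\begin{proof}[Proof of Theorem~\ref{main} for $z=Ce^{-C\beta}$]
Put $\alpha_1:=\max\{\frac12,1-C\beta\}$. For $\alpha\in(\alpha_1;1)$
let
\[
\theta:=e^{-(1-\alpha)^2}\in(\alpha;1),\qquad
r:=\tfrac12(\theta+\alpha)C,\qquad p:=\tfrac12(\theta-\alpha)C .
\]
Then $r-p=\aC$, $r+p=\theta C$, and
\begin{equation}\label{choice}
ze^{(r-p)\beta}=Ce^{-(1-\alpha)C\beta}\le r+p,\qquad
p\le\tfrac14C\le Ce^{-2C\beta}\le ze^{-p\beta}.
\end{equation}
For real $s$ set
$(S_sG)(\eta):=\int G(\eta\cup\omega)\,s^{|\omega|}\,d\la(\omega)$. By
\eqref{split} and the binomial formula, $\|S_sG\|_c\le\|G\|_{c+|s|}$
for all $c>0$, and $S_{-p}S_pG=G$ for $G\in\L_{r+p}$. Therefore
$\tn G:=\|S_pG\|_r$ is a norm on $\L_{\theta C}$, and
\begin{equation}\label{between}
\|G\|_\aC\le\tn G\le\|G\|_{\theta C}.
\end{equation}

Let $G\in\L_C$ and $H:=S_pG$. Then $H\in\L_{C-p}$ and $C-p>r$, so
$NH\in\L_r$. By \eqref{split} and \eqref{exp},
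\begin{align*}
(S_pNG)(\eta)&=|\eta|\,H(\eta)+p\int_\X H(\eta\cup x)\,dx,\\
(S_pB_0G)(\eta)&=z\sum_{\xi\subset\eta}\int_\X
e_\la\bigl(-\phi(x-\cdot),\eta\setminus\xi\bigr)H(\xi\cup x)\\
&\qquad\times\int_{\Ga_0}e_\la\bigl(-p\phi(x-\cdot),\omega\bigr)\,
d\la(\omega)\,dx=e^{-p\beta}(B_0H)(\eta).
\end{align*}
In the second identity we have split each subset of $\eta\cup\omega$
into its parts in $\eta$ and in $\omega$. The integrals converge
absolutely for almost all $\eta$, by the computation \eqref{kernel}
with $c=\theta C$. Thus
\[
S_p\hL_0G=(-N+B[b])H,\qquad
b:=e^{-p\beta}b_0-p\,\mathbf 1_{\{\zeta=\emptyset\}} .
\]
By \eqref{choice}, $b\ge0$ and
$\int b(x,\xi,\zeta)\,r^{|\zeta|}d\la(\zeta)=ze^{(r-p)\beta}-p\le r$.
So \eqref{kernel} gives $\|B[b]H\|_r\le\|NH\|_r$, and for $h>0$
\[
\tn{G-h\hL_0G}\ge\|(1+hN)H\|_r-h\|B[b]H\|_r\ge\|H\|_r=\tn G .
\]
Proposition~\ref{comp} and \eqref{between} now yield \eqref{last}, and
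hence \eqref{result}, with $A=A(\theta)$. This constant depends only on
$\alpha$ and $\bar\phi$.
\end{proof}

Finally, by \eqref{result} and contractivity,
$\hT^*_\eps(t)k\to\hT^*_0(t)k$ in $\K_C$ as $\eps\to0$, locally
uniformly in $t$, for every $k\in\KK$. The conclusion of
Proposition~\ref{inv} therefore passes from $\eps>0$ to $\eps=0$. Note
also that the additional hypothesis of \cite{FKK}, that $z<C/2$ when
$C\beta=\ln2$, has not been used.

\begin{thebibliography}{10}

\bibitem{BH}
W.~Braun, K.~Hepp, The Vlasov dynamics and its fluctuations in the
$1/N$ limit of interacting classical particles,
\emph{Comm. Math. Phys.} 56 (1977), 101--113.

\bibitem{Dob}
R.\,L.~Dobrushin, Vlasov equations,
\emph{Funct. Anal. Appl.} 13 (1979), 115--123.

\bibitem{EN}
K.-J.~Engel, R.~Nagel, \emph{One-Parameter Semigroups for Linear
Evolution Equations}, Springer, 2000.

\bibitem{FKKoz}
D.~Finkelshtein, Yu.~Kondratiev, Yu.~Kozitsky, Glauber dynamics in
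continuum: a constructive approach to evolution of states,
\emph{Discrete Contin. Dyn. Syst.} 33 (2013), 1431--1450;
arXiv:1104.2250.

\bibitem{FKK10}
D.~Finkelshtein, Yu.~Kondratiev, O.~Kutoviy, Vlasov scaling for
stochastic dynamics of continuous systems,
\emph{J. Stat. Phys.} 141 (2010), 158--178; arXiv:1002.4698.

\bibitem{FKK}
D.~Finkelshtein, Yu.~Kondratiev, O.~Kutoviy, Vlasov scaling for the
Glauber dynamics in continuum,
\emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 14 (2011),
537--569. Statements are cited from arXiv:1002.4762.

\bibitem{FKK12}
D.~Finkelshtein, Yu.~Kondratiev, O.~Kutoviy, Semigroup approach to
birth-and-death stochastic dynamics in continuum,
\emph{J. Funct. Anal.} 262 (2012), 1274--1308; arXiv:1109.5094.

\bibitem{FKKZ}
D.~Finkelshtein, Yu.~Kondratiev, O.~Kutoviy, E.~Zhizhina, An
approximative approach for construction of the Glauber dynamics in
continuum, \emph{Math. Nachr.} 285 (2012), 223--235.

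\bibitem{FKO}
D.~Finkelshtein, Yu.~Kondratiev, M.\,J.~Oliveira, Glauber dynamics in
the continuum via generating functionals evolution,
\emph{Complex Anal. Oper. Theory} 6 (2012), 923--945; arXiv:1105.2721.

\bibitem{FK}
M.~Friesen, O.~Kutoviy, Evolution of states and mesoscopic scaling for
two-component birth-and-death dynamics in continuum,
\emph{Methods Funct. Anal. Topology} 22 (2016), 346--374;
arXiv:1608.06560.

\end{thebibliography}

\end{document}
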